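\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prob}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FPic}{\mathbf{Pic}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\car}{char}

\title[Period and index with prescribed Jacobian]{Period and index with prescribed Jacobian over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

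\begin{document}

\begin{abstract}
Let $E$ be any elliptic curve over an infinite, finitely generated field $K$. We show that every pair $(P,I)$ with $P \mid I \mid P^2$ occurs as the period and index of a genus one curve with Jacobian $E$, provided that $P$ is invertible in $K$ and $K$ contains $\zeta+\zeta^{-1}$ for a root of unity $\zeta$ of order $P$ (order $2P$ if $P$ is even). The same is true over function fields of dimension at least two, and hence unconditionally over real and complex ones. The proof rests on a cup product identity which comes from the collinearity of torsion points on a plane cubic. We also realize $I=P^2$ over every infinite, finitely generated field, and every $I$ over every global field, with no hypothesis on roots of unity or on the characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}
The letter $K$ denotes a field, with separable closure $K^s$ and absolute Galois group $\mathfrak g_K$, and $E$ denotes an elliptic curve over $K$. A field is \textbf{finitely generated} if it is so over its prime field. For such $K$ the group $E(K)$ is finitely generated, by the theorem of Mordell, Weil and N\'eron. Cohomology is flat cohomology, which for smooth group schemes is Galois cohomology.

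A class $\eta\in H^1(K,E)$ corresponds to a genus one curve $C$ which is a torsor under $E$. Its \textbf{period} $P(\eta)$ is its order, and its \textbf{index} $I(\eta)$ is the least positive degree of a $K$-rational divisor on $C$. One always has
\begin{equation}\label{DIV}
P(\eta)\mid I(\eta)\mid P(\eta)^2 .
\end{equation}

We fix an integer $P>1$, which may be divisible by $\car K$. As in \cite{CS}, $P^*$ is $P$ for odd $P$ and $2P$ for even $P$. We shall use the following condition on $K$.
\begin{itemize}
\item[$(\mathrm Z_P)$] The characteristic of $K$ does not divide $P$, and $\zeta+\zeta^{-1}\in K$ for every root of unity $\zeta\in K^s$ whose order is a prime power dividing $P^*$.
\end{itemize}
We write $(\Z/P)^{(\infty)}$ for the direct sum of a countable infinity of copies of $\Z/P$.

\subsection{Statement of the main results}

\begin{theorem}\label{MT1}
Let $K$ be an infinite, finitely generated field, or a finitely generated extension of transcendence degree at least two of an arbitrary field. Suppose that $(\mathrm Z_P)$ holds. Then for every elliptic curve $E_{/K}$ and every $D\mid P$, infinitely many classes in $H^1(K,E)$ have period $P$ and index $PD$.
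\end{theorem}

\begin{theorem}\label{MT2}
Let $K$ be an infinite, finitely generated field, and let $E_{/K}$ and $P$ be arbitrary. Then $H^1(K,E)$ has a subgroup $G\cong(\Z/P)^{(\infty)}$ such that $I(\eta)=P(\eta)^2$ for all $\eta\in G$.
\end{theorem}

\begin{theorem}\label{MT3}
Let $K$ be an infinite, finitely generated field. Suppose that either
\begin{itemize}
\item[a)] $E$ is the base change of an elliptic curve over a global subfield of $K$, or
\item[b)] $P$ is a power of $\car K$ and $E$ is ordinary.
\end{itemize}
Then for every $D\mid P$ there is a subgroup $G\cong(\Z/P)^{(\infty)}$ of $H^1(K,E)$ in which every element of order $P$ has index $PD$. If $K$ is a global field, $G$ can be chosen locally trivial at any given finite set of places.
\end{theorem}

\begin{corollary}\label{COR}
Let $K$ be an infinite, finitely generated field of characteristic $\ell\ge0$, and let $P'$ be the largest divisor of $P$ which is invertible in $K$. Suppose that $(\mathrm Z_{P'})$ holds. If $\ell\in\{2,3\}$ and $\ell\mid P$, suppose also that $E$ is ordinary. Then for every $I$ with $P\mid I\mid P^2$, infinitely many classes in $H^1(K,E)$ have period $P$ and index $I$.
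\end{corollary}

\subsection{Discussion of the results}
Suppose first that $K$ is a global field and $\car K\nmid P$. Clark and Sharif \cite[Theorems 1 and 2]{CS} realized every index allowed by (\ref{DIV}) when $E[P^*]\subset E(K)$. For arbitrary $E$ they constructed an infinite sequence of classes, trivial at a given finite set of places, whose differences have period $P$ and index $P^2$. Sharif \cite{Sharif} then realized every index for arbitrary $E$. Theorem \ref{MT3} contains both of these results on arbitrary $E$. It gives the difference property for every index, and it allows the characteristic to divide $P$, a case which is singled out as open in \cite[\S1.3]{CL}.

Our main concern is with fields of higher dimension. Problem 1 of \cite{CS} asks whether every pair $(P,I)$ occurs infinitely often for every elliptic curve over an infinite, finitely generated field. Lang and Tate \cite{LT} obtained $I=P$ when $E(K)$ has a point of order $P$. Clark and Lacy \cite{CL} showed that over each such field there is \emph{some} elliptic curve for which $I=P$ occurs for all $P$. Their curve and its torsors come from a global subfield. Neither result applies to a curve over $\Q(\mu_P)(t)$ with $j$-invariant $t$.

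Theorem \ref{MT2} answers the question of \cite{CS} in full for $I=P^2$. For the other indices, Theorem \ref{MT1} replaces the hypothesis $E[P^*]\subset E(K)$ of \cite[Theorem 1]{CS} by the much weaker condition $(\mathrm Z_P)$, in which $E$ does not appear. This condition is automatic if $K\supset\R$. Thus over the function field of a real or complex variety of dimension at least two, every elliptic curve has torsors of every period and index allowed by (\ref{DIV}). The bound on the dimension is needed, since $I=P$ over the function field of a complex curve by Tsen's theorem. We have not been able to remove $(\mathrm Z_P)$ in general, so the question of \cite{CS} is not completely settled here; see Section \ref{PROBLEMS}.

The difficulty is to make the index \emph{small}, for which a Brauer class must vanish. Over a global field one concentrates the class at a single place and applies the reciprocity law, as Olson did \cite{Olson}. In higher dimension this argument is not available. We use instead the classes
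\[ \sum_{O\neq\lambda\in E[n]}\lambda\otimes \bigl(f(\lambda)\bigr)\ \in\ H^1(K,E[n]\otimes\mu_n), \]
where $f=0$ is a line in the plane of a Weierstrass model. Their cup squares vanish because of the chord construction of the group law (Theorem \ref{KEY}). This identity is the main new ingredient. It is similar in spirit to the three-term relations among symbols of Siegel units \cite{Goncharov}, and to resonance of line arrangements modulo a prime \cite{Falk}, although we use neither. Building classes by corestriction, and bounding the index from below at a place where the Tate pairing with $E(K)$ vanishes, are ideas of \cite{CS}.

\subsection{Organization of the paper}
Section 2 recalls the obstruction map, gives a criterion for a class to have prescribed period and index, and proves the cup product identity. Section 3 contains the proofs of the main results. Section 4 states what remains open.

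\section{On the period-index obstruction map}

In this section $K$ is an arbitrary field.

\subsection{The obstruction map as a quadratic form}
We have the Kummer sequence
\[ 0\to E(K)/PE(K)\xrightarrow{\ \delta\ } H^1(K,E[P])\to H^1(K,E)[P]\to 0 \]
and O'Neil's obstruction map \cite{ONeil}
\[ \Delta=\Delta_P\colon H^1(K,E[P])\to\Br(K)[P]. \]
We use the following known properties.
\begin{itemize}
\item[(O1)] For a genus one curve $C$ there is a homomorphism $o_C\colon\FPic(C)(K)\to\Br(K)$ with kernel $\Pic(C)$, which is zero if $C(K)\ne\emptyset$. The group $H^1(K,E[P])$ classifies pairs $(C,\mathcal D)$, with $C$ a torsor under $E$ and $\mathcal D\in\FPic^P(C)(K)$, as twists of $(E,P[O])$. One has $\Delta(C,\mathcal D)=o_C(\mathcal D)$. In particular $\Delta\circ\delta=0$.
\item[(O2)] We have $\Delta(m\xi)=m^2\Delta(\xi)$ and $\Delta(\xi+\xi')=\Delta(\xi)+\Delta(\xi')+\langle\xi,\xi'\rangle$, where $\langle\ ,\ \rangle$ is the cup product attached to the Weil pairing (with a suitable sign convention). In particular $\langle\xi,\xi\rangle=2\Delta(\xi)$.
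\item[(O3)] If $\car K\nmid mP$ and $\xi\in H^1(K,E[mP])$, then $\Delta_P([m]\xi)=m\Delta_{mP}(\xi)$.
\end{itemize}
For (O1) and (O3) see \cite[\S2.1, \S2.3]{CS}; for (O2) see \cite{Zarhin}, \cite{ONeil}. Properties (O1) and (O2) hold in every characteristic: see \cite{WCIV} and \cite[\S2.4]{AA}.

\subsection{Applications to the index}
The next lemma is a form of the results of \cite[\S2.4]{CS}.

\begin{lemma}\label{INDEX}
Let $\xi\in H^1(K,E[P])$ have image $\eta\in H^1(K,E)$, and let $m\geq 1$. Then $I(\eta)\mid mP$ if and only if $m\Delta(\xi)=\langle\xi,\delta x\rangle$ for some $x\in E(K)$.
\end{lemma}

\begin{proof}
Write $\xi=(C,\mathcal D)$. As $\mathcal D'$ runs through $\FPic^P(C)(K)$, the pair $(C,\mathcal D')$ runs through the lifts $\xi+\delta x$ of $\eta$. Hence the group $o_C(\FPic^0(C)(K))$ consists of the classes $\Delta(\xi+\delta x)-\Delta(\xi)=\langle\xi,\delta x\rangle$. Now $C$ has a rational divisor of degree $mP$ if and only if $o_C$ has a zero on $m\mathcal D+\FPic^0(C)(K)$.
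\end{proof}

By a \textbf{functional} we mean a homomorphism $h\colon\Br(K)[P]\to\Z/P$. Two classes $\xi,\xi'$ are \textbf{$h$-orthogonal} if $h\langle\xi,\xi'\rangle=0$.

\begin{lemma}\label{PAIR}
Let $P$ be a power of a prime $p$, let $h$ be a functional, and let $w,z\in H^1(K,E[P])$ be $h$-orthogonal to $\delta E(K)$.
\begin{itemize}
\item[a)] If $h\Delta(z)$ is a unit, the image of $z$ in $H^1(K,E)$ has period $P$ and index $P^2$.
\item[b)] Suppose that $\Delta(w)=0$, that $h\langle w,z\rangle$ is a unit, and that $p\mid h\Delta(z)$. Then for $D\mid P$, the image of $w+(P/D)z$ has period $P$ and index $PD$.
\item[c)] If $\Delta(w)=0$ and $h\langle w,z\rangle=1$, then $z'=z-h\Delta(z)\,w$ satisfies $h\langle w,z'\rangle=1$ and $h\Delta(z')=0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By Lemma \ref{INDEX} the index does not divide $P^2/p$. Now use (\ref{DIV}).

b) Put $N=P/D$ and $\xi=w+Nz$. Then $h\langle\xi,z\rangle=h\langle w,z\rangle+2N\,h\Delta(z)$ is a unit. So $m\xi\in\delta E(K)$ forces $P\mid m$, and the period is $P$. Next,
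\[ \Delta(\xi)=N\bigl(\langle w,z\rangle+N\Delta(z)\bigr). \]
Thus $D\Delta(\xi)=0$, while $h\Delta(\xi)$ has order exactly $D$. By Lemma \ref{INDEX}, the index divides $mP$ if and only if $D\mid m$.

c) This follows from (O2).
\end{proof}

\subsection{An identity from collinear torsion points}\label{SUMS}
Let $F$ be a field in which $n$ is invertible, $M$ a finite $\mathfrak g_F$-module killed by $n$, and $X$ a finite $\mathfrak g_F$-set, viewed as a finite \'etale $F$-scheme. Equivariant maps $\varphi\colon X\to M$ and $f\colon X\to (F^s)^\times$ give classes $\varphi\in H^0(X,M)$ and $(f)\in H^1(X,\mu_n)$. We write
\[ \sum_{x\in X}\varphi(x)\otimes\bigl(f(x)\bigr):=\cores_{X/F}\bigl(\varphi\cup(f)\bigr)\in H^1(F,M\otimes\mu_n). \]
This expression is additive in $\varphi$, in $(f)$, and for decompositions of $X$ into $\mathfrak g_F$-stable subsets. It is unchanged by an equivariant change of the summation variable. It commutes with homomorphisms $M\to M'$ and with extension of $F$. If $F$ is complete for a discrete valuation of residue characteristic prime to $n$, if $X$ and $M$ are unramified, and if $f$ takes unit values, then the class is unramified and specializes to the same expression over the residue field.

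Now let $K$ be infinite, and let $n\ge2$ be invertible in $K$. Fix a Weierstrass equation for $E$, with coordinates $x,y$, and put $X=E[n](K^s)\setminus\{O\}$. Choose $s\in K$ such that
\[ \alpha(\lambda)=y(\lambda)-s\,x(\lambda) \]
is injective on $X$. This excludes only finitely many $s$. The Weil pairing $e$ induces an alternating pairing on $E[n]\otimes\mu_n$ with values in $\mu_n^{\otimes3}$, and hence a symmetric cup product on $H^1(K,E[n]\otimes\mu_n)$.

\begin{theorem}\label{KEY}
For $t\in K\setminus\alpha(X)$, the class
\[ \xi_t=\sum_{\lambda\in X}\lambda\otimes\bigl(t-\alpha(\lambda)\bigr)\in H^1(K,E[n]\otimes\mu_n) \]
satisfies $\xi_t\cup\xi_t=0$ in $H^2(K,\mu_n^{\otimes3})$.
\end{theorem}

\begin{proof}
Let $T$ be an indeterminate, and define $\xi_T$ over $K(T)$ by the same formula. By specialization it suffices to show that $\beta=\xi_T\cup\xi_T$ is zero. We use Faddeev's exact sequence \cite[Part I, \S9]{GMS}
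\[ 0\to H^2(K,\mu_n^{\otimes3})\to H^2(K(T),\mu_n^{\otimes3})\to\bigoplus_{Q}H^1(K(Q),\mu_n^{\otimes2}), \]
where $Q$ runs over the closed points of $\mathbb A^1_K$ and the last map is given by the residues.

The class $\xi_T$ is unramified away from $\alpha(X)$. So let $Q$ be the closed point below $\alpha(\lambda)$, for some $\lambda\in X$. Since $\alpha$ is injective and equivariant, $K(Q)=K(\lambda)$. The completion at $Q$ is $K(\lambda)((\pi))$, where $\pi=T-\alpha(\lambda)$. Over this field
\[ \xi_T=\lambda\otimes(\pi)+\xi', \]
where $\xi'$ is unramified and specializes to $\sum_{\nu\in X\setminus\{\lambda\}}\nu\otimes(\alpha(\lambda)-\alpha(\nu))$. The square of $\lambda\otimes(\pi)$ vanishes because $e(\lambda,\lambda)=1$, and the square of $\xi'$ is unramified. Hence the residue of $\beta$ at $Q$ is $\pm2r$, where
\[ r=\sum_{\nu\in Y}e(\lambda,\nu)\otimes\bigl(\alpha(\lambda)-\alpha(\nu)\bigr),\qquad Y=\{\nu\in E[n](K^s): e(\lambda,\nu)\ne1\}. \]

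A point $\nu\in Y$ differs from $O$ and $\pm\lambda$, so the line through $\lambda$ and $\nu$ has a finite slope $m(\nu)$, and
\[ \alpha(\lambda)-\alpha(\nu)=\bigl(x(\lambda)-x(\nu)\bigr)\bigl(m(\nu)-s\bigr). \]
Accordingly $r=r_1+r_2$, with
\[ r_1=\sum_{\nu\in Y}e(\lambda,\nu)\otimes\bigl(x(\lambda)-x(\nu)\bigr),\qquad r_2=\sum_{\nu\in Y}e(\lambda,\nu)\otimes\bigl(m(\nu)-s\bigr). \]
The maps $\nu\mapsto-\nu$ and $\nu\mapsto-\lambda-\nu$ are involutions of $Y$ defined over $K(\lambda)$, and each inverts $e(\lambda,\nu)$. The first preserves $x(\nu)$, so $r_1=-r_1$. The second preserves $m(\nu)$, because $\lambda$, $\nu$ and $-\lambda-\nu$ are collinear; so $r_2=-r_2$. Therefore $2r=0$.

It follows that $\beta$ comes from $H^2(K,\mu_n^{\otimes3})$. This group injects into the cohomology of $K((1/T))$. Since $1-\alpha(\lambda)/T$ is an $n$th power in $K(\lambda)((1/T))$, over $K((1/T))$ we have
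\[ \xi_T=\Bigl(\sum_{\lambda\in X}\lambda\Bigr)\otimes(T). \]
The elements of $(\Z/n)^2$ sum to zero, so this class vanishes, and $\beta=0$.
\end{proof}

For $P$ invertible in $K$, put $E[P](-1)=\Hom(\mu_P,E[P])$, so that $E[P](-1)\otimes\mu_P=E[P]$.

\begin{corollary}\label{ISO}
Let $P$ be a prime power and $K$ an infinite field satisfying $(\mathrm Z_P)$. There are a finite $\mathfrak g_K$-stable set $A\subset K^s$ and an equivariant map $\varphi\colon A\to E[P](-1)$, some value $\varphi(\alpha_0)$ of which has order $P$, such that
\[ w_t=\sum_{\alpha\in A}\varphi(\alpha)\otimes(t-\alpha)\in H^1(K,E[P]) \]
satisfies $\Delta(w_t)=0$ for all $t\in K\setminus A$.
\end{corollary}

\begin{proof}
Put $n=P^*$. By $(\mathrm Z_P)$, the group $\mathfrak g_K$ acts on $\mu_n$ through a character $\varepsilon$ with values in $\{\pm1\}$. Let $E'$ be the twist of $E$ by $\varepsilon$. There is then an isomorphism of Galois modules
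\[ \psi\colon E'[n]\otimes\mu_n\xrightarrow{\ \sim\ }E[n]. \]
Let $X$, $\alpha$ and $\xi_t$ be as in Theorem \ref{KEY}, applied to $E'$. On each side of $\psi$, the alternating pairing identifies the second exterior power with the group of values. Hence $\psi$ respects the pairings up to an isomorphism of Galois modules $\mu_n^{\otimes3}\cong\mu_n$, and
\[ 2\Delta_n(\psi\xi_t)=\langle\psi\xi_t,\psi\xi_t\rangle=0. \]
Put $w_t=[n/P]\psi\xi_t$. If $P$ is odd, $\Delta_P(w_t)$ is killed by both $2$ and $P$. If $P$ is even, (O3) gives $\Delta_P(w_t)=2\Delta_n(\psi\xi_t)$. In both cases $\Delta_P(w_t)=0$. Finally, the surjection $[n/P]\psi$ corresponds to a surjection $E'[n]\to E[P](-1)$. We take $A=\alpha(X)$, and let $\varphi(\alpha(\lambda))$ be the image of $\lambda$.
\end{proof}

\section{Proofs of Theorems \ref{MT1}, \ref{MT2} and \ref{MT3}}

Period and index are both multiplicative on sums of classes of coprime periods \cite[\S1.1]{CL}. It therefore suffices to prove each result for prime powers, and throughout this section $P=p^a$ with $p$ prime.

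\subsection{Places of finitely generated fields}
By a \textbf{finite place} of a finitely generated field $K$ we mean a discrete valuation $v$ with finite residue field. The completion $K_v$ is a local field, with valuation ring $\OO_v$. The following lemma is a standard variant of Cassels' embedding theorem \cite{Cassels}.

\begin{lemma}\label{PLACES}
Let $K$ be an infinite, finitely generated field.
\begin{itemize}
\item[a)] Let $k$ be a global subfield which is algebraically closed in $K$, and let $R\subset K$ be a finitely generated subring. For almost all finite places $u$ of $k$ there is a $k$-embedding $K\to k_u$ which takes $R$ into $\OO_u$.
\item[b)] Let $L/K$ be finite Galois, and let $R\subset L$ be a finitely generated subring. There are infinitely many finite places $v$ of $K$ which split completely in $L$ and such that $R$ is integral at every place above $v$.
\end{itemize}
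\end{lemma}

\begin{proof}
a) The extension $K/k$ is regular; in characteristic $\ell>0$ this uses $[k:k^\ell]=\ell$. Enlarging $R$, we may assume that it has fraction field $K$ and is smooth, with geometrically integral fibers, over a ring of $S$-integers of $k$. By the Lang--Weil estimates and Hensel's Lemma, $(\Spec R)(\OO_u)$ is a nonempty compact $k_u$-manifold for almost all $u$. The zero set of each of the countably many nonzero elements of $R$ is nowhere dense in it. By Baire's theorem some point lies in none of these sets, and this point gives the embedding.

b) We may assume that $R$ is stable under $\Gal(L/K)$. Choose $k$ as in a), and let $k'$ be its algebraic closure in $L$. Then $k'/k$ is finite Galois. For almost all $u$ which split completely in $k'$, part a) gives a $k$-embedding $L\to k_u$ taking $R$ into $\OO_u$. The induced place $v$ of $K$ has $K_v=k_u\supset L$, so it splits completely in $L$. Distinct $u$ give distinct $v$.
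\end{proof}

A finite set $B\subset\Br(K)$ comes from Azumaya algebras over a finitely generated subring, and $\Br(\OO_v)=0$. So in both parts of the lemma we may also require that $B$ vanish over the completion.

We shall often use the following formula. If $v$ splits completely in $L$ and $\theta\in H^1(L,E[P])$, then
\begin{equation}\label{LOC}
(\cores_{L/K}\theta)_v=\sum_{\tilde v\mid v}\theta_{\tilde v}\quad\text{in } H^1(K_v,E[P]).
\end{equation}

\subsection{Proof of Theorem \ref{MT1}: choosing a valuation}
Fix $A$, $\varphi$ and $\alpha_0$ as in Corollary \ref{ISO}. Let $L/K$ be any finite Galois extension which contains $A$ and $K(E[P])$. A choice of generator of $\mu_P\subset L$ identifies $\mu_P$ with $\Z/P$ over $L$. For a field $F\supset L$ it identifies $H^1(F,E[P])$ with $E[P]\otimes F^\times$.

\begin{lemma}\label{VAL}
Let $K$ be as in Theorem \ref{MT1}. There are a discrete valuation $v$ of $K$, with residue field $\kappa$, and a surjective homomorphism $\rho\colon\kappa^\times\to\Z/P$, with the following properties.
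\begin{itemize}
\item[(V1)] There is a $K$-embedding $L\subset K_v$, and $\car\kappa\ne p$.
\item[(V2)] The differences of distinct elements of $A$ are units of $K_v$.
\item[(V3)] For $x\in E(K)$, the class $(\delta x)_v$ is a sum of terms $b\otimes u$, where $b\in E[P]$ and $u$ is a unit of $K_v$ with $\rho(\bar u)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $K$ is finitely generated. Apply Lemma \ref{PLACES}b) to the finite Galois extension $L([P]^{-1}E(K))$, with a ring in which $p$ and the differences in (V2) are units. Then $(\delta x)_v=0$ for all $x$. The finite field $\kappa$ contains $\mu_P$, so $\rho$ exists.

In the other case $K$ is a function field in one variable over a field $K_1=k(t_1,\dots,t_d)$ with $d\ge1$. We recall why infinitely many places of $K/K_1$ split completely in $L$. Let $f$ be the minimal polynomial of a nonzero primitive element of $L/K$. Let $S$ be a nonempty finite set of places containing the poles of its coefficients, and let $\mathfrak p_1,\dots,\mathfrak p_r$ be primes of the ring of $S$-integers, including all those dividing the discriminant of $f$. Choose $c\in f(0)\mathfrak p_1\cdots\mathfrak p_r$ with a pole of high order at every place of $S$. Then $f(c)/f(0)$ is an $S$-integer which is $1$ modulo each $\mathfrak p_i$ and has a pole at every place of $S$. So it has a zero at some further prime, and this prime splits completely by Hensel's Lemma.

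We may therefore choose a place $v$ of $K/K_1$ which satisfies (V1) and (V2) and at which $E$ has good reduction $\bar E$. The field $\kappa$ is finite over $K_1$, so it has a normalized discrete valuation, trivial on $k$, at which $\bar E$ has good reduction. Let $\rho$ be this valuation modulo $P$. The class $(\delta x)_v$ is unramified and specializes to $\delta\bar x$, which is in turn unramified at $\rho$. This gives (V3).
\end{proof}

\subsection{Proof of Theorem \ref{MT1}: conclusion}
Let $\xi_1,\dots,\xi_r\in H^1(K,E[P])$ be given. We construct a class of period $P$ and index $PD$ which is not the image of any $\xi_j$; this will prove the theorem. Choose $L$ as above, large enough to kill all the $\xi_j$, and take $v$ and $\rho$ from Lemma \ref{VAL}. Using the residue map at $v$, define a functional
\[ h\colon\Br(K)[P]\to H^1(\kappa,\Z/P)\cong\kappa^\times/\kappa^{\times P}\xrightarrow{\ \rho\ }\Z/P. \]
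It factors through $\Br(K_v)[P]$. Let $\pi$ be a uniformizer and $u,u'$ units of $K_v$, and regard the Weil pairing as having values in $\Z/P$. The formula for the tame symbol gives
\begin{equation}\label{TAME}
h\langle b'\otimes u',b\otimes u\rangle=0,\qquad h\langle b'\otimes\pi,b\otimes u\rangle=\pm e(b',b)\rho(\bar u).
\end{equation}

Choose $t\in K$ so that $\pi=t-\alpha_0$ is a uniformizer of $K_v$. By (V2) the other $t-\alpha$ are units. Put $w=w_t$. Then $\Delta(w)=0$, and $w_v$ is the sum of $\varphi(\alpha_0)\otimes\pi$ and terms involving only units.

Next choose $b\in E[P]$ with $e(\varphi(\alpha_0),b)=1$. By weak approximation, choose $u\in L^\times$ which is a unit with $\rho(\bar u)=1$ at the place given by $L\subset K_v$, and which is congruent to $1$ at the other places above $v$. Put $z=\cores_{L/K}(b\otimes u)$. By (\ref{LOC}) and Hensel's Lemma, $z_v=b\otimes u$.

By (\ref{TAME}) and (V3), both $w$ and $z$ are $h$-orthogonal to $\delta E(K)$. After changing the sign of $z$ if necessary, $h\langle w,z\rangle=1$. Let $z'$ be as in Lemma \ref{PAIR}c). By Lemma \ref{PAIR}b), the image of $\xi=w+(P/D)z'$ has period $P$ and index $PD$. Finally $h\langle\xi,z'\rangle=1$, whereas $h\langle\xi_j+\delta x,z'\rangle=0$ for all $j$ and all $x\in E(K)$, because $(\xi_j)_v=0$. So $\xi$ and $\xi_j$ have different images in $H^1(K,E)$. This proves Theorem \ref{MT1}.

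\subsection{Construction of subgroups}
From here to the end of \S\ref{CORPROOF}, $K$ is infinite and finitely generated. Let $W\subset V$ be subgroups of $H^1(K,E[P])$. The \textbf{rank} of a functional $h$ on $(W,V)$ is the rank of the pairing $W/pW\times V/pV\to\F_p$ induced by $h\langle\ ,\ \rangle$. We call $(W,V)$ \textbf{rich} if for every $n$ and every finite set $B\subset\Br(K)[P]$, some functional which vanishes on $B$ has rank at least $n$ on $(W,V)$.

\begin{proposition}\label{RICH}
Let $(W,V)$ be rich and let $D\mid P$. Suppose that $D=P$ or that $\Delta$ vanishes on $W$. Then the image of $V$ in $H^1(K,E)$ contains a subgroup $G\cong(\Z/P)^{(\infty)}$ in which every element of order $P$ has index $PD$.
\end{proposition}

\begin{proof}
We begin with a remark. Suppose that $h$ has rank at least $n=2r+1$, and that $r$ homomorphisms $V\to\Z/P$ are given. Then their common kernel contains $w\in W$ and $z\in V$ with $h\langle w,z\rangle=1$. Indeed, choose maps from $(\Z/P)^n$ to $W$ and to $V$ under which the pairing becomes perfect modulo $p$. By the Smith normal form, the common kernel of $r$ linear forms on $(\Z/P)^n$ contains a free direct summand of rank $r+1$. Two subspaces of dimension $r+1$ cannot be orthogonal under a perfect pairing on $\F_p^{2r+1}$, and the remark follows.

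We now choose functionals $h_i$ and classes $w_i\in W$, $z_i\in V$ inductively for $i\ge1$. Let $H_i$ be the finite group generated by $\delta E(K)$ and the $w_j,z_j$ with $j<i$. We require that
\begin{itemize}
\item[(i)] $h_i$ vanishes on $\Delta(H_i)$, and hence on $\langle H_i,H_i\rangle$;
\item[(ii)] $w_i$ and $z_i$ are $h_k$-orthogonal to $H_i$ for all $k\le i$;
\item[(iii)] $h_i\langle w_i,z_i\rangle=1$.
\end{itemize}
The number of linear conditions in (ii) is at most $i\cdot\#H_i$, whatever $h_i$ may be. So richness and the remark make these choices possible.

By (i) and (ii), for every $k$ the subgroups $\delta E(K)$, $\Z w_1+\Z z_1$, $\Z w_2+\Z z_2,\dots$ are pairwise $h_k$-orthogonal, and $h_k\Delta$ vanishes on $\Z w_j+\Z z_j$ for $j<k$. Let $(c_j)$ be a finitely supported sequence of integers, not all divisible by $p$, and let $i$ be the \emph{largest} index with $p\nmid c_i$.

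Suppose that $\Delta$ vanishes on $W$. By Lemma \ref{PAIR}c) we may assume that $h_j\Delta(z_j)=0$ for all $j$. Put $\xi_j=w_j+(P/D)z_j$. The classes $w=\sum c_jw_j$ and $z=\sum c_jz_j$ satisfy
\[ \Delta(w)=0,\qquad h_i\langle w,z\rangle\equiv c_i^2,\qquad h_i\Delta(z)\equiv0\pmod p. \]
By Lemma \ref{PAIR}b), the image of $\sum c_j\xi_j$ has period $P$ and index $PD$.

Suppose instead that $D=P$. By (iii) and (O2), $h_j\Delta$ takes a unit value at one of $w_j$, $z_j$, $w_j+z_j$. Call this class $\xi_j$. Then $h_i\Delta(\sum c_j\xi_j)\equiv c_i^2\,h_i\Delta(\xi_i)\pmod p$, and Lemma \ref{PAIR}a) gives the same conclusion.

In both cases it follows that the images of the $\xi_j$ are linearly independent over $\Z/P$, and that they generate a subgroup $G$ as required.
\end{proof}

For a finite set $T$ of finite places of $K$, define the functional
\[ h_T=P\sum_{v\in T}\inv_v . \]
We shall use local duality in the following form \cite[I.2.3, I.3.4, III.6.10, III.7.8]{Milne}. The pairing $\inv_v\langle\ ,\ \rangle$ on $H^1(K_v,E[P])$ is nondegenerate, and it identifies $H^1(K_v,E)[P]$ with the Pontrjagin dual of $E(K_v)/PE(K_v)$. We also recall from \cite[\S5.1]{CL} that if $p=\car K$, then $E(K_v)/PE(K_v)$ contains $(\Z/P)^n$ for every $n$. By duality, so does $H^1(K_v,E)[P]$.

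\subsection{Proof of Theorems \ref{MT2} and \ref{MT3}b)}
Put $V=H^1(K,E[P])$.

\begin{lemma}\label{R1}
If $p\ne\car K$, then $(V,V)$ is rich.
\end{lemma}

\begin{proof}
Given $n$ and $B$, use Lemma \ref{PLACES} to choose a set $T$ of $n$ finite places which kill $B$, have residue characteristic different from $p$, and split completely in $L=K(E[P])$. Let $b',b$ be a basis of $E[P]$. For each $v\in T$ fix a place $\tilde v\mid v$ of $L$. Choose $\pi,u\in L^\times$ such that at $\tilde v$ the first is a uniformizer and the second reduces to a generator of the multiplicative group of the residue field, and such that both are congruent to $1$ at all other places above $T$. Put $w^{(v)}=\cores(b'\otimes\pi)$ and $z^{(v)}=\cores(b\otimes u)$. By (\ref{LOC}) and the formula for the tame symbol, the matrix $h_T\langle w^{(v)},z^{(v')}\rangle$ is diagonal and invertible.
\end{proof}

\begin{lemma}\label{R2}
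Let $p=\car K$ and let $E$ be ordinary. Let $\Lambda\subset E[P]$ be the kernel of the Frobenius isogeny $\mathrm{Fr}\colon E\to E^{(P)}$ of degree $P$, and let $W\subset V$ be the image of $H^1(K,\Lambda)$. Then $\Delta$ vanishes on $W$, and $(W,V)$ is rich.
\end{lemma}

\begin{proof}
A class in $H^1(K,\Lambda)$ twists $\mathrm{Fr}$ into a morphism $f\colon C\to E^{(P)}$. Since $\mathrm{Fr}^*[O]=P[O]$, the corresponding divisor class on $C$ is that of the rational divisor $f^*[O]$. So $\Delta$ vanishes on $W$ by (O1).

The Weil pairing is trivial on $\Lambda\times\Lambda$, and it identifies $\Lambda$ with the Cartier dual of the \'etale group $E[P]/\Lambda$. Over a finite Galois extension $L/K$ we thus have an exact sequence
\[ 0\to\mu_P\to E[P]\to\Z/P\to0. \]
Let $q\in L^\times$ represent the image of $1\in\Z/P$ in $H^1(L,\mu_P)$. A character $\chi\in H^1(L,\Z/P)$ lifts to $H^1(L,E[P])$ if and only if $\chi\cup(q)=0$. For $c\in L^\times$, let $\chi_c$ be the Artin--Schreier--Witt character of the Witt vector $(c,0,\dots,0)$ of length $a$. One has the standard relation $\chi_c\cup(c)=0$ (see \cite{Kato}). So $\chi_c$ lifts whenever $c\in qL^{\times P}$.

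Choose a set $T$ of $n$ finite places which kill $B$ and split completely in $L$, such that $q$ is a unit at all places above $T$. For each $v\in T$ fix $\tilde v\mid v$. Choose $c\in qL^{\times P}$ which is a unit at $\tilde v$, with reduction of nonzero trace to $\F_p$, and which has positive valuation at all other places above $T$. This is possible by weak approximation, since the residue field at $\tilde v$ is perfect. Then $\chi_c$ is unramified of order $P$ at $\tilde v$, and trivial at the other places above $T$. Let $z^{(v)}\in V$ be the corestriction of a lift of $\chi_c$. Let $w^{(v)}\in W$ be the corestriction of $(\pi)\in H^1(L,\mu_P)$, where $\pi$ has valuation $1$ at $\tilde v$ and $0$ at the other places above $T$.

Over a local field, the cup product of an unramified character $\chi$ with $(g)$ has invariant $\pm\operatorname{ord}(g)\chi(\mathrm{Frob})$. Together with (\ref{LOC}), this shows that $h_T\langle w^{(v)},z^{(v')}\rangle$ is diagonal and invertible.
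\end{proof}

\begin{lemma}\label{R3}
If $p=\car K$ and $E$ is supersingular, then $(V,V)$ is rich.
\end{lemma}

\begin{proof}
Over some finite Galois extension $L/K$, the curve $E$ becomes the base change of a curve $E_0$ over a finite subfield $k_0\subset L$. The group scheme $E_0[P]$ is unipotent, so it embeds in a product $U$ of groups of Witt vectors of finite length \cite[V, \S1]{DG}. The quotient $U'=U/E_0[P]$ is smooth, connected and unipotent over the perfect field $k_0$, so as a variety it is an affine space. For every field $F\supset L$ we have $H^1(F,U)=0$, so the coboundary $\partial\colon U'(F)\to H^1(F,E[P])$ is onto.

Choose a finite place $v$ which kills $B$ and splits completely in $L$. We claim that a class $\theta\in H^1(K_v,E[P])$ which is orthogonal to the image of $V$ is zero. Indeed, pairing $\theta$ with $\cores\partial y$ and using (\ref{LOC}), we get
\[ \sum_{\tilde v\mid v}\inv_{\tilde v}\langle\theta,\partial y\rangle=0\qquad\text{for all }y\in U'(L). \]
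The summand at $\tilde v$ is obtained by evaluating a Brauer class on $U'_{L_{\tilde v}}$, so it is a locally constant function of $y\in U'(L_{\tilde v})$ \cite[Prop.~8.2.9]{Poonen}. By weak approximation the sum vanishes on all of $\prod_{\tilde v\mid v}U'(L_{\tilde v})$. Taking all components but one to be zero, we find that $\theta$ is orthogonal to $H^1(K_v,E[P])$. So $\theta=0$ by local duality.

By the claim, the pairing induces a surjection $V\to\Hom(H,\Z/P)$ for every finite subgroup $H\subset H^1(K_v,E[P])$. Take $H\cong(\Z/P)^n$, and choose $w_1,\dots,w_n\in V$ dual to a basis of $H$. Their localizations are linearly independent over $\Z/P$. So we can in turn choose $z_1,\dots,z_n\in V$ dual to these, and $h_{\{v\}}$ has rank at least $n$.
\end{proof}

Theorem \ref{MT3}b) follows from Lemma \ref{R2} and Proposition \ref{RICH}.

The three lemmas together show that $(V,V)$ is always rich. So there is a subgroup $G\cong(\Z/P)^{(\infty)}$ whose elements of order $P$ have index $P^2$. An element $\eta\in G$ of order $P/m$ has the form $m\eta'$ with $\eta'\in G$ of order $P$. The torsor of $\eta'$ maps onto that of $\eta$ with degree $m^2$. Pulling back divisors gives $P^2\mid m^2I(\eta)$, so $I(\eta)=(P/m)^2$ by (\ref{DIV}). This proves Theorem \ref{MT2}.

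\subsection{Proof of Theorem \ref{MT3}a)}
Let $E$ be defined over the global subfield $k$, which we may assume to be algebraically closed in $K$. Let $S$ be a finite set of places of $k$. The \textbf{support} of $\xi\in H^1(k,E[P])$ is the finite set of places $u$ at which its image in $H^1(k_u,E)$ is nonzero. Outside the support we regard $\xi_u$ as an element of $E(k_u)/PE(k_u)$. Let $V$ be the group of classes whose support avoids $S$.

For a finite set $T$ of finite places, let $\Sel^T$ be the group of classes with support in $T$. Thus $\Sel=\Sel^\emptyset$ is the finite $P$-Selmer group. Poitou--Tate duality gives the exact sequence
\begin{equation}\label{PT}
\Sel^T\to\bigoplus_{u\in T}H^1(k_u,E)[P]\to\Hom(\Sel,\Z/P),
\end{equation}
in which the second map is the sum of the local pairings. See \cite[I.6.15]{Milne}, and \cite{GA}, \cite{Ces} for Poitou--Tate duality when $p=\car k$.

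Let $Z\subset H^1(k,E[P])$ be the group of classes which vanish at almost all places. This group is finite. Indeed $k_u/k$ is separable, so an $E[P]$-torsor with a $k_u$-point has a point over $k^s\cap k_u$. Hence an element of $Z$ is a class in $H^1(\mathfrak g_k,E[P](k^s))$ which is trivial on almost all decomposition groups. By Chebotarev's theorem it vanishes over the finite Galois extension $k(E[P](k^s))$, and only finitely many classes do so.

We first construct classes of index $P$ by the one-place argument of \cite{Olson}, \cite{Crelle} and \cite{CL}, taking care to make them mutually orthogonal.

\begin{lemma}\label{GLOBALW}
There are distinct finite places $u_1,u_2,\dots$, outside $S$ and the supports of the elements of $Z$, and classes $w_i\in\Sel^{\{u_i\}}$, such that the image of $w_i$ in $H^1(k_{u_i},E)$ has order $P$, and $\Delta$ vanishes on the group $W$ generated by the $w_i$.
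\end{lemma}

\begin{proof}
Suppose that $u_j,w_j$ have been chosen for $j<i$, and let $H$ be the finite group generated by $\Sel$ and these $w_j$. We claim that there are a new place $u=u_i$, outside the excluded set, and an element of order $P$ in $H^1(k_u,E)[P]$ which is orthogonal to the image of $H$ in $E(k_u)/PE(k_u)$. If $p=\car k$ any new place will do, since $H^1(k_u,E)[P]$ contains $(\Z/P)^n$ for all $n$. Otherwise take $u\nmid p$ of good reduction, split completely in a finite Galois extension which contains $k(E[P])$ and kills $H$. Then $H$ vanishes at $u$ and $H^1(k_u,E)[P]\cong(\Z/P)^2$. This proves the claim.

By (\ref{PT}) our local element comes from some $w_i\in\Sel^{\{u_i\}}$. By (O1), $\Delta(w_i)$ is locally trivial away from $u_i$. For $j<i$, the class $\langle w_i,w_j\rangle$ is locally trivial away from $u_i$ and $u_j$, and by construction it is trivial at $u_i$. A Brauer class of $k$ which is trivial at all places but one is zero. So all these classes vanish, and $\Delta(W)=0$ by (O2).
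\end{proof}

\begin{lemma}\label{GLOBALR}
For every $n$ and every finite set $S'$ of places of $k$, there is a finite set $T$ of finite places, disjoint from $S'$, such that $h_T$ has rank at least $n$ on $(W,V)$.
\end{lemma}

\begin{proof}
Let $W_n$ be generated by $w_1,\dots,w_n$. Localizing at the $u_i$ shows that $W_n$ is free of rank $n$ over $\Z/P$ and that $W_n\cap(\Sel+Z)=0$. So an element of $W_n\oplus\Sel$ which is not in $\Sel$ is nonzero at infinitely many places. Hence there is a finite set $T$ of finite places, disjoint from $S\cup S'\cup\{u_1,\dots,u_n\}$, such that the kernel of
\[ W_n\oplus\Sel\to\bigoplus_{u\in T}E(k_u)/PE(k_u) \]
is contained in $\Sel$.

Let $f\colon W_n\to\Z/P$ be a homomorphism, extended by zero on $\Sel$. It factors through the image of the displayed map. By local duality it is therefore given by an element of $\bigoplus_{u\in T}H^1(k_u,E)[P]$. This element is orthogonal to $\Sel$, so by (\ref{PT}) it comes from some $z\in\Sel^T\subset V$. Thus $h_T\langle w,z\rangle=f(w)$ for all $w\in W_n$. Since $f$ was arbitrary, the rank is at least $n$.
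\end{proof}

Now let $B\subset\Br(K)[P]$ be finite. By Lemma \ref{PLACES}a), for each $u$ outside a finite set $S'$ there is a $k$-embedding $K\to k_u$ which kills $B$. Through these embeddings, the functional $h_T$ of Lemma \ref{GLOBALR} factors through a functional on $\Br(K)[P]$ which vanishes on $B$. Hence the images of $W$ and $V$ in $H^1(K,E[P])$ form a rich pair, and $\Delta$ vanishes on the first. Proposition \ref{RICH} supplies the subgroup $G$. If $K=k$, then $G$ lies in the image of $V$ and so is locally trivial at $S$. This proves Theorem \ref{MT3}.

\subsection{Proof of Corollary \ref{COR}}\label{CORPROOF}
If $p\ne\ell$, apply Theorem \ref{MT1}. If $p=\ell$ and $E$ is ordinary, apply Theorem \ref{MT3}b). In the remaining case $\ell\ge5$ and $E$ is supersingular, so $j(E)$ lies in a finite subfield $k_0\subset K$. Then $E$ is a quadratic, quartic or sextic twist, by some $d\in K^\times$, of a curve over $k_0$. Thus $E$ is defined over $k_0(d)$, which lies in a global subfield of $K$, and Theorem \ref{MT3}a) applies.

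\subsection{Remarks about Hilbertian fields}
Clark and Lacy \cite[\S1.3]{CL} suggest that Sharif's theorem may extend to all Hilbertian fields over which the weak Mordell--Weil theorem holds. For $I>P$ some further hypothesis is needed, since $\C(t)$ is such a field and has trivial Brauer group. For $I=P$ our identity gives the following.

\begin{proposition}
Let $P>1$ be any integer, and let $K$ be a Hilbertian field satisfying $(\mathrm Z_P)$. If $E(K)/PE(K)$ is finite, then infinitely many classes in $H^1(K,E)$ have period and index $P$.
\end{proposition}

\begin{proof}
As before we may assume that $P=p^a$. We use the notation of Corollary \ref{ISO}. Given $\xi_1,\dots,\xi_r\in H^1(K,E[P])$, let $L/K$ be a finite Galois extension which contains $A$ and $K(E[P])$ and kills $\delta E(K)$ and the $\xi_j$. Over $L$, a suitable coordinate of $w_t$ is the Kummer class of $g(t)$, where $g\in L[T]$ has a simple zero at $\alpha_0$. The polynomial $Y^p-g(T)$ is irreducible and separable in $Y$. So there is $t\in K\setminus A$ with $g(t)\notin L^{\times p}$ \cite[\S12.2]{FJ}. Since $\mu_P\subset L$, the restriction of $w_t$ to $L$ has order $P$. Hence the image of $w_t$ in $H^1(K,E)$ has period $P$ and differs from the images of the $\xi_j$. Its index is $P$ by Lemma \ref{INDEX}.
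\end{proof}

\section{Further problems}\label{PROBLEMS}

After the results above, the question of \cite[Problem 1]{CS} on finitely generated fields comes down to two cases. In both, $I<P^2$ and $E$ is not defined over a global subfield.

\begin{prob}
Remove the hypothesis on roots of unity from Theorem \ref{MT1}.
\end{prob}

Theorem \ref{KEY} needs no such hypothesis, but it produces classes with coefficients in $E[n]\otimes\mu_n$. We use $(\mathrm Z_P)$ only in Corollary \ref{ISO}, to absorb the factor $\mu_n$ into a quadratic twist. Any other proof of that corollary would solve the problem. A test case is $P=I=7$ for the curve $y^2=x^3+ax+b$ over the rational function field $\Q(a,b)$.

\begin{prob}
Extend Theorem \ref{MT3}b) to supersingular curves in characteristics $2$ and $3$.
\end{prob}

Here the geometric automorphism group is nonabelian, and the one-parameter description of twists used in \S\ref{CORPROOF} is not available. The kernel of the Frobenius isogeny of degree $p^a$ still gives classes with trivial obstruction. But it is killed by $p^{\lceil a/2\rceil}$, so for $a\ge2$ these classes have period less than $p^a$.

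\end{document}
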